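\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rc}{\rho_{\mathrm{c}}}
\newcommand{\ra}{\rho_{\mathrm{av}}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Steps}{\mathcal{G}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Stab}{\mathsf{S}^{V}\!}

\title[Infinite avalanches below the critical density]{Infinite avalanches below the critical density of activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that activated random walk on $\Z^d$ can have two phase transitions. Place one active particle among i.i.d.\ sleeping particles. For every sleep rate and all large $d$, there is an interval of densities strictly below the critical density in which activity continues forever with positive probability, although every site is visited only finitely often. The same happens in each dimension $d\ge 2$ for suitable symmetric finite-range walks. The proof bounds the two thresholds to second order in the inverse degree.
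\end{abstract}
\maketitle

\section{Introduction}

Activated random walk (ARW) is a conservative particle system on $\Z^d$ that serves as a test case for the theory of self-organized criticality \cite{DRS10, Rol20, LS24}. Each particle is either active or asleep. An active particle jumps at rate $1$ according to a translation-invariant distribution $P$, and when it is alone on its site it falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle lands on it and wakes it.

Suppose that all particles start active, in an ergodic configuration of density $\rho$. There is a critical density $\rc=\rc(\Z^d,P,\lambda)$ such that every site sees finitely much activity if $\rho<\rc$, and infinitely much if $\rho>\rc$ \cite{RS12, RSZ19, Rol20}. In the first case the system is said to \emph{fixate}. Much of the interest in ARW comes from the belief that this one number governs every version of the model. It should be the density that the driven-dissipative system selects, the density of the aggregate grown from a point source, and the density at which a single active particle can set off unending activity among sleeping ones.

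This article concerns the last of these. Put one active particle at the origin. At every other site, independently, put a sleeping particle with probability $\rho$. The \emph{avalanche} $\Av$ is the set of sites that ever hold an active particle. Almost surely, it is infinite exactly when there are active particles at all times. The probability of this event is non-decreasing in $\rho$, and we define the \emph{avalanche threshold}
\[
  \ra=\ra(\Z^d,P,\lambda)=\inf\{\rho : \P(|\Av|=\infty)>0\}.
\]
We prove that $\ra$ can be strictly smaller than $\rc$.

\subsection{Results}

We drop $P$ from the notation when it is simple symmetric random walk (SSRW).

\begin{theorem}\label{thm:ssrw}
For every $\lambda>0$ there is $d_0$ such that, for all $d\ge d_0$,
\[
  0<\ra(\Z^d,\lambda)<\rc(\Z^d,\lambda).
\]
\end{theorem}

If longer jumps are allowed, two dimensions are enough.

\begin{theorem}\label{thm:all-d}
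For every $d\ge2$ and $\lambda>0$ there is a finite-range jump distribution $P$, invariant under all symmetries of $\Z^d$, such that
\[
  0<\ra(\Z^d,P,\lambda)<\rc(\Z^d,P,\lambda).
\]
\end{theorem}

For $\rho<\rc$ the system fixates even if all particles are woken at the start. Densities in $(\ra,\rc)$ therefore form an intermediate phase. There, with positive probability, activity lasts forever but eventually leaves every finite region for good.

Both theorems come from one estimate. For $d\ge2$ and $r\ge1$, let $P_{d,r}$ be the walk whose steps are uniform on
\[
  \Steps=\{\pm 1001^{j}e_i : 1\le i\le d,\ 0\le j<r\},\qquad n=|\Steps|=2dr.
\]
Thus $P_{d,1}$ is SSRW. Write
\[
  p=\frac{\lambda}{1+\lambda},\qquad q=\frac1{1+\lambda}
\]
for the probabilities that a lone active particle next sleeps or jumps.

\begin{theorem}\label{thm:main}
Fix $\lambda>0$. For the walks $P_{d,r}$ with $d\ge2$, as $n=2dr\to\infty$,
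\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{it:rc} $\displaystyle \rc\ge p+\frac{pq}{n}+\frac{pq(2+q-pq)-o(1)}{n^2}$,
\item\label{it:ra} $\displaystyle \ra\le p+\frac{pq}{n}+\frac{pq(2+q-2pq)+o(1)}{n^2}$,
\item\label{it:pos} $\ra\ge p$.
\end{enumerate}
In particular, $\rc-\ra\ge (p^2q^2-o(1))/n^2$.
\end{theorem}

Theorem~\ref{thm:ssrw} is the case $r=1$ and $d\to\infty$. Theorem~\ref{thm:all-d} is the case of fixed $d$ and $r\to\infty$. Table~\ref{tab:phases} summarizes the resulting picture.

\begin{table}
\centering
\begin{tabular}{lll}
\toprule
\textbf{Density} & \textbf{One active particle} & \textbf{All particles active}\\
\midrule
$\rho<\ra$ & $\P(|\Av|=\infty)=0$ & fixates\\
$\ra<\rho<\rc$ & $\P(|\Av|=\infty)>0$ & fixates\\
$\rho>\rc$ & $\P(|\Av|=\infty)>0$ & does not fixate\\
\bottomrule
\end{tabular}
\medskip
\caption{The three phases of ARW for large $n$. The middle one is new.}
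\label{tab:phases}
\end{table}

\subsection{Prior results}

\subsubsection{A single critical density}

Rolla, Sidoravicius and Zindy \cite{RSZ19} proved that $\rc$ is the same for all ergodic active initial distributions. Much more is known for SSRW on $\Z$. The driven-dissipative density converges to $\rc$ \cite{HJJ24, For25}. Waking one particle in a sleeping configuration produces infinitely much activity at each site with positive probability if $\rho>\rc$, and with probability zero if $\rho<\rc$. This was shown for i.i.d.\ configurations by Brown, Hoffman and Son \cite{BHS24}, and for ergodic ones by Forien, Hoffman, Johnson, Meisel, Richey and Rolla \cite{FHJ26}.

The latter authors ask whether activity can die out locally but survive globally on a tree, and they contrast this with lattices, where they take local fixation of an avalanche to imply global fixation \cite[Remark~1.2]{FHJ26}. Theorems~\ref{thm:ssrw} and~\ref{thm:all-d} show that this implication can fail on $\Z^d$ for $d\ge2$, even with i.i.d.\ particles and a symmetric walk.

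\subsubsection{Intermediate phases in other models}

The contact process has a phase of global survival and local extinction on trees \cite{Pem92}, but not on $\Z^d$ \cite{BG90}. Closer in spirit to our result are numerical studies of other models with many absorbing states, in which the threshold for spreading from a seed depends on the surrounding medium \cite{Dic96, GCR97}.

\subsubsection{Asymptotics of the critical density}

Stauffer and Taggi \cite{ST18} proved $\rc\ge p$ on $\Z^d$ by the method of weak stabilization, which Taggi \cite{Tag19} developed further. Junge, Kaufman and Meisel \cite{JKM25} used it to show that $\rc=p+pq/(2d)+O(d^{-2})$ for SSRW. Kaufman and Meisel \cite{KM25} applied it as $\lambda\to0$ and $\lambda\to\infty$, and proposed a closer quantitative study of the method. The gap in Theorem~\ref{thm:main} lies inside the error term of \cite{JKM25}, so part~\ref{it:rc} has to carry their lower bound one order further.

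\subsection{Extensions}

We do not settle whether $\ra<\rc$ for SSRW in low dimensions, and our $d_0$ depends on $\lambda$. We conjecture that the strict inequality holds for all $d\ge2$ and all $\lambda$. We also expect the bound in Theorem~\ref{thm:main}~\ref{it:ra} to be sharp, but we do not prove a matching lower bound.

\subsection{Organization}

Section~\ref{sec:overview} explains where the gap comes from. Section~\ref{sec:sitewise} sets up a toppling procedure and computes the probability that activity returns to a site. Section~\ref{sec:weak} collects the facts we need about weak and strong stabilization. Parts~\ref{it:rc} and~\ref{it:pos} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:lower}, and part~\ref{it:ra} in Section~\ref{sec:upper}.

\section{Proof Overview}\label{sec:overview}

We begin with a heuristic. Both thresholds are set by the probability that a visited site ends up holding a sleeping particle. The last particle at the site falls asleep with probability $p$. If it jumps instead, the site gets another chance whenever the jump causes some particle to come back. This has probability about $1/n$, which gives the common term $p+pq/n$.

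In a fully active system, all neighbors of the site look alike. In a thin avalanche one neighbor is special, namely the one from which the avalanche arrived. That neighbor is known to have emitted a particle, and as a result it is occupied with probability about $p^2$ rather than $p$. The departing particle jumps there with probability $1/n$, and a particle that it woke there would come back with probability $1/n$. The chance of a return is thus lower by $pq/n^2$, and the chance that the site retains a particle is lower by $p^2q^2/n^2$. Just below $\rc$, then, a thin avalanche in i.i.d.\ surroundings wakes more particles than it leaves behind.

\subsection{Proof sketch}

For the lower bound on $\rc$ we follow \cite{JKM25, KM25} and count the chances that the origin has to retain a particle. The second chance requires the probability of a return in two or four steps. The third requires control of the configuration after a return, and for this we borrow an idea from the bootstrap in \cite{KM25}: an intermediate configuration becomes the final one with a known probability.

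For the upper bound on $\ra$ we run the avalanche in generations. As long as it has visited at most $n^9$ sites, we compute the mean growth rate of the generations up to an error $O(n^{-3})$. An exponential supermartingale then shows that one particle produces of order $n^6$ active particles with probability at least of order $n^{-2}$. These bursts are barely affected by earlier activity, and they can be steered using reflection symmetry. We use them to embed supercritical site percolation on $\Z^2$. This last step is in the tradition of \cite{BG90, GM90, Pen93}.

\section{The site-wise representation}\label{sec:sitewise}

From now on the walk is $P_{d,r}$, and $n$ is large. Two sites are \emph{neighbors} if their difference lies in $\Steps$, and distances are measured in the resulting graph. Every step changes the parity of the coordinate sum. Constants $c,C>0$, and those implicit in $O(\cdot)$, do not depend on $d$ or $r$.

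We use the construction in \cite[Section~2]{Rol20}. Each site carries an i.i.d.\ stack of instructions. An instruction is ``sleep'' with probability $p$, and ``jump by $g$'' with probability $q/n$ for each $g\in\Steps$. Configurations take values in $\N\cup\{\s\}$, where $\s$ stands for one sleeping particle. To \emph{topple} a site is to execute its next instruction. This is \emph{legal} if the site holds an active particle. A sleep instruction has no effect at a site with two or more particles.

Let $V$ be finite, and delete particles that leave it. By the abelian property, all legal sequences that stabilize $\eta$ in $V$ use the same instructions and end at the same configuration $\Stab\eta$. We identify $\Stab\eta$ with its set of occupied sites. The number of topplings at a site is non-decreasing in $V$ and in $\eta$. The avalanche consists of the sites that are toppled in some finite legal sequence. After any procedure that looks only at instructions it has executed, the unused instructions are again i.i.d.

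A configuration \emph{fills} a set if it has an active particle at every site of that set. We use the following bound from \cite[Lemma~10 and Section~6]{JKM25}; see also \cite[Proposition~3]{KM25}.

\begin{prop}\label{prop:fill}
For every finite $B\subset\Z^d$,
\[
  \rc\ge\inf\big\{\P(0\in\Stab\eta) : V\supseteq B\text{ finite},\ \eta\text{ fills }B\big\}.
\]
\end{prop}

\subsection{Short walks}

Let $S_j$ be the sum of $j$ independent uniform elements of $\Steps$.

\begin{lemma}\label{lem:walk}
If at most $1000$ elements of $\Steps$ sum to zero, then they cancel in pairs. Consequently, two distinct sites have at most two common neighbors, and for $1\le j\le 200$:
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{it:sup} $\sup_x\P(S_j=x)=O(n^{-\lfloor j/2\rfloor})$;
\item\label{it:adj} $\P(S_j\in\Steps)=O(n^{-(j-1)/2})$ if $j$ is odd;
\item\label{it:four} $\sup_{x\ne0}\P(S_4=x)=O(n^{-3})$.
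\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum_j c_j1001^j=0$ with integers $|c_j|\le1000$, then all $c_j$ vanish. This gives the first claim, and the statement about common neighbors is its four-step case.

For even $j$, the Cauchy--Schwarz inequality and a union bound over pairings give $\P(S_j=x)\le\P(S_j=0)\le(j-1)!!\,n^{-j/2}$. The odd case of \ref{it:sup} follows by conditioning on one step. Part~\ref{it:adj} holds because $\P(S_j\in\Steps)=n\P(S_{j+1}=0)$. For \ref{it:four}, note that $x\neq0$ determines the steps that remain after all cancellations. There are two or four of these, so $O(n)$ walks of length four end at $x$.
\end{proof}

\subsection{Walkers}\label{subsec:walkers}

We handle arriving particles one at a time. The state consists of a \emph{background} in $\{0,1\}^{\Z^d}$, which records the resting particles, and a list of \emph{walkers}, which are particles that have arrived at a site and have not yet been handled. To \emph{process} a walker at $y$:
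\begin{enumerate}
\item let $\alpha$ be the background at $y$, and toss an independent Bernoulli$(p)$ coin $\beta$;
\item set the background at $y$ to $\beta$;
\item replace the walker by $\alpha+1-\beta$ \emph{children}, which are walkers placed at independent uniform neighbors of $y$.
\end{enumerate}
We may also \emph{discard} a walker, meaning that we never process it.

\begin{lemma}\label{lem:legal}
Any adaptive sequence of these operations can be realized by legal topplings at the sites where walkers are processed.
\end{lemma}

\begin{proof}
If $\alpha=1$, topple $y$ until a jump instruction is executed. In either case, then topple $y$ once more, and let $\beta=1$ if this last instruction is ``sleep''. This gives the stated law.

The true particle count is always the background plus the unprocessed walkers, discarded ones included. An unprocessed walker never falls asleep, since its site is toppled only while another particle is being handled there. Hence $y$ holds an active particle whenever we topple it.
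\end{proof}

An ordered list of walkers can be run in \emph{generations}. We process the walkers in order, and their children, listed in the order of their parents, form the next generation. Write $\alpha_v,\beta_v$ for the values used when processing $v$. We label the children of $v$ by $v0$, which is present when $\beta_v=0$, and $v1$, which is present when $\alpha_v=1$. The child $v0$ is listed first. The parent of $v$ is $v^-$, and its generation is $|v|$.

It is convenient to give every possible label $v$ an independent coin $\beta_v$, an independent uniform step $g_v\in\Steps$, and a position $x_v=x_{v^-}+g_v$. The labels that actually occur as walkers are called \emph{alive}. The labels descending from one initial walker form a binary tree, its \emph{family}. If two labels of one family are at distance $j$ in this tree, then the difference of their positions is distributed as $S_j$.

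\subsection{Returns in two or four steps}

The following computation is used for both thresholds.

\begin{lemma}\label{lem:return}
Suppose that the background values are independent, with mean $\tau_y\in[0,1]$ at $y$. Suppose that generation $1$ consists of finitely many walkers that are about to take their steps from given sites, all of the same parity as $x$. Assume that $k$ of them start at $x$, and that at most $L$ start within distance $4$ of $x$. Let $R_j$ be the event that $j$ is the first generation with a walker at $x$. Let $\bar\tau$ be the average of $\tau$ over the neighbors of $x$, and let $\theta$ be the average of
\[
  (q^2+\tau_{x+g})(q+\tau_{x+g+h})+(q+\tau_{x+g})(q+\tau_{x+g+h})(q+\tau_{x+h})
\]
over $g,h\in\Steps$ with $h\ne\pm g$.

Then inserting into generation $1$ one more walker that starts at $x$ changes $\P(R_2)$ and $\P(R_4)$ by
\begin{align*}
  \Pi_2&=\frac{q+\bar\tau}{n}-\frac{q\bar\tau+k(q+\bar\tau)^2+k(\bar\tau-p)}{n^2}+O(n^{-3}),\\
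  \Pi_4&=\frac{\theta}{n^2}+O(n^{-3}),
\end{align*}
respectively. The implicit constants depend only on $L$.
\end{lemma}

\begin{proof}
\emph{Two steps.} Let $U\le 2L+2$ be the number of children born in generation $2$ to parents at neighbors of $x$. Each steps to $x$ independently with probability $1/n$, so
\[
  \P(R_2)=\frac{\E U}{n}-\frac1{n^2}\,\E\binom U2+O(n^{-3}).
\]
A neighbor $y$ that receives $j\ge1$ walkers of generation $1$ emits $j+\tau_y-p$ children on average. Let $k_y$ count the walkers that start at neighbors of $y$ other than $x$. Then $\sum_yk_y\le2L$ by Lemma~\ref{lem:walk}. The new walker therefore changes $\E U$ by
\[
  1+\frac1n\sum_{y}(\tau_y-p)\Big(1-\frac1n\Big)^{k+k_y}
  =q+\bar\tau-\frac{k(\bar\tau-p)}{n}+O(n^{-2}).
\]

Outside an event of probability $O(1/n)$, the walkers from $x$ land on distinct sites and no other walker lands next to $x$. So, before the insertion, $U$ is within total variation distance $O(1/n)$ of a sum of $k$ independent copies of $\xi$, where $\xi$ is the sum of independent Bernoulli$(\bar\tau)$ and Bernoulli$(q)$ variables. Hence
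\[
  \E\binom U2=kq\bar\tau+\binom k2(q+\bar\tau)^2+O(1/n).
\]
After the insertion the same holds with $k+1$ in place of $k$. This gives the formula for $\Pi_2$.

\emph{Four steps.} It suffices to show that $\P(R_4)=k\theta/n^2+O(n^{-3})$. Walkers that start farther than $4$ from $x$ have no influence on walkers of generation $j$ within distance $4-j$ of $x$, so we ignore them. Only $O(1)$ labels then remain in generations $1$ to $4$.

On $R_4$, some label $v$ of generation $4$ is at $x$ while its grandparent is not. If the line of descent of $v$ starts away from $x$, this has probability $O(n^{-3})$ by Lemma~\ref{lem:walk}~\ref{it:four}. If it starts at $x$, then apart from an event of probability $n^{-3}$ its steps are
\[
  (g,h,-h,-g)\quad\text{or}\quad(g,h,-g,-h),\qquad h\ne\pm g.
\]
Each of the two patterns has probability $(n-2)/n^3$.

Condition on these four steps. A label outside the line of descent of $v$ has an independent last step, so it lies on this closed path with probability at most $4/n$. Thus, outside an event of conditional probability $O(1/n)$ that depends only on steps, no other label lies on the path. In that case $R_4$ occurs exactly when $v$ is alive, and this is decided by the coins along its line of descent and the background on the path.

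Now sum the probability of being alive over the eight choices of $v$ that descend from a given walker of generation $1$. For the second pattern the three intermediate sites are distinct, and the sum is $(q+\tau_{x+g})(q+\tau_{x+g+h})(q+\tau_{x+h})$. For the first pattern $x+g$ is visited twice, and the second visit finds the coin $\beta$ left by the first. The sum is then
\[
  \E\big[(\alpha+1-\beta)(\beta+q)\big](q+\tau_{x+g+h})=(q^2+\tau_{x+g})(q+\tau_{x+g+h}),
\]
where $\alpha$ is the initial background at $x+g$. Average over $g,h$ and sum over the $k$ walkers from $x$.
\end{proof}

\section{Weak and strong stabilization}\label{sec:weak}

The notions in this section come from \cite{ST18, Tag19}. To \emph{weakly stabilize} $V$ with respect to $U\subseteq V$, we topple legally as long as possible, except that a site of $U$ is toppled only when it holds at least two particles. The abelian property holds for this operation. If the configuration fills $U$, it ends with exactly one active particle at each site of $U$.

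\begin{lemma}\label{lem:occupied}
Let $\eta$ fill the disjoint sets $U,H\subseteq V$. With probability at least $p^{|H|}$, weak stabilization with respect to $U$ leaves every site of $H$ occupied.
\end{lemma}

\begin{proof}
Weakly stabilize with respect to $U\cup H$. If the next instruction at each site of $H$ is ``sleep'', then executing these instructions completes the weak stabilization with respect to $U$.
\end{proof}

\subsection{Successive weak stabilization}

Let $\eta$ have an active particle at $x\in V$. Weakly stabilize with respect to $x$, and call the result $\eta_1$. Given $\eta_j$ with a particle at $x$, execute instructions at $x$, ignoring those that say ``sleep'', until the particle jumps. Then weakly stabilize again to get $\eta_{j+1}$. Stop as soon as this leaves $x$ empty. Let $\Ch\ge1$ be the number of forced jumps, so that the last configuration is $\eta_{\Ch+1}$. This is the \emph{strong stabilization} with respect to $x$. It equals the stabilization of $\eta$ when all sleep instructions at $x$ are deleted.

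The $j$th \emph{trial} succeeds if the first instruction read at $x$ after reaching $\eta_j$ is ``sleep''. The next lemma is \cite[Lemma~8]{KM25}. We include the argument because our $\eta$ may contain sleeping particles.

\begin{lemma}\label{lem:trials}
Given $(\eta_1,\dots,\eta_{\Ch+1})$, the $\Ch$ trials succeed independently with probability $p$. If trial $j$ is the first success, then $\Stab\eta$ is $\eta_j$ with the particle at $x$ asleep. If all trials fail, then $\Stab\eta=\eta_{\Ch+1}$. In particular,
\begin{equation}\label{eq:chances}
  \P(x\in\Stab\eta)=\sum_{j\ge1}pq^{j-1}\P(\Ch\ge j).
\end{equation}
\end{lemma}

\begin{proof}
The sequence $(\eta_j)$ depends on the stack at $x$ only through its subsequence of jump instructions. The numbers of sleep instructions preceding the successive jumps are i.i.d., are independent of that subsequence, and are positive with probability $p$. Each trial asks whether a different one of these numbers is positive. Up to the first success, all topplings are legal.
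\end{proof}

\begin{lemma}\label{lem:holes}
If $\eta$ fills $H\subseteq V$, then $\P(H\cap\Stab\eta=\emptyset)\le q^{|H|}$. Consequently, for $\varepsilon>0$,
\[
  \P\big(|H\cap\Stab\eta|\le(p-\varepsilon)|H|\big)\le e^{-2\varepsilon^2|H|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|H|$, allowing the sleep instructions to have been deleted at some sites outside $H$. Fix $x\in H$. If $H$ ends up empty, then the first trial at $x$ fails and $H\setminus\{x\}$ is empty in $\eta_{\Ch+1}$. These two events are independent by Lemma~\ref{lem:trials}. The first has probability $q$. The second has probability at most $q^{|H|-1}$, by the induction hypothesis with the sleep instructions at $x$ deleted.

Let $X$ be the number of empty sites of $H$. Applying the first bound to all subsets of $H$ gives $\E(1+t)^X\le(1+qt)^{|H|}$ for $t\ge0$. So, as in \cite{PS97}, the Chernoff--Hoeffding bound for the upper tail of a Binomial$(|H|,q)$ variable applies to $X$.
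\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:main}~\ref{it:rc}}

Let $B$ be the ball of radius $4$ about the origin, let $V\supseteq B$ be finite, and let $\eta$ fill $B$. Define $\Ch$ and $\eta_j$ with respect to the origin. We bound the first three terms of \eqref{eq:chances}, uniformly in $V$ and $\eta$.

\subsubsection{The neighbors of the origin}

We claim that each neighbor $y$ of the origin satisfies
\begin{equation}\label{eq:neighbor}
  \P(y\text{ is occupied in }\eta_1)\ge p+\frac{pq}{n}-O(n^{-2}).
\end{equation}
Weakly stabilize with respect to $\{0,y\}$, and let $\tau_z$ indicate that $z$ is then occupied. By Lemma~\ref{lem:occupied}, $\E\tau_z\ge p$ for each neighbor $z\ne0$ of $y$. Topple $y$ once. With probability $p$ its particle falls asleep, and we have reached $\eta_1$ with $y$ occupied.

Otherwise the particle jumps to a uniform neighbor $z$. If $z\ne0$, process it there. It sends a child to $y$ with probability $(q+\tau_z)/n-q\tau_z/n^2$. So, given that its particle jumped, $y$ is refilled with probability at least $1/n-O(n^{-2})$. If it is, weakly stabilize with respect to $\{0,y\}$ again and topple $y$ once more. With probability $p$ we reach $\eta_1$ with $y$ occupied. This proves \eqref{eq:neighbor}.

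\subsubsection{The second chance}

Treat the particle forced out of the origin as the only walker of generation $1$, with the background $\tau$ given by $\eta_1$. Run generations $1$ to $3$, stopping if a walker arrives at the origin. By Lemma~\ref{lem:legal} these topplings are part of the next weak stabilization, so $R_2\cup R_4$ implies $\Ch\ge2$. Lemma~\ref{lem:return}, applied to the insertion of a walker into an empty generation, gives
\[
  \P(\Ch\ge2)\ge\frac qn+\Big(\frac1n-\frac q{n^2}\Big)\E\bar\tau+\frac{\E\theta}{n^2}-O(n^{-3}).
\]
The quantity $\theta$ is a multilinear polynomial in the $\tau_y$ with non-negative coefficients. By Lemma~\ref{lem:occupied},
\[
  \E\theta\ge(q^2+p)(q+p)+(q+p)^3=2-pq.
\]
Using \eqref{eq:neighbor} to bound $\E\bar\tau$, we obtain
\begin{equation}\label{eq:second}
  \P(\Ch\ge2)\ge\frac1n+\frac{2-pq}{n^2}-O(n^{-3}).
\end{equation}

\subsubsection{The third chance}

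Call a configuration \emph{thin} if at most a fraction $p-n^{-1/3}$ of the neighbors of the origin are occupied. Given $\Ch\ge2$ and $\eta_2$, the second trial is the first success with probability $qp$, and then $\Stab\eta$ agrees with $\eta_2$ off the origin. By Lemma~\ref{lem:holes},
\[
  \P(\Ch\ge2,\ \eta_2\text{ is thin})\le\frac{\P(\Stab\eta\text{ is thin})}{pq}\le\frac{e^{-2n^{1/3}}}{pq}.
\]
If $\eta_2$ is not thin, then by Lemma~\ref{lem:return} the second forced jump leads to a return with probability at least $(1-o(1))/n$. Together with \eqref{eq:second}, this gives
\begin{equation}\label{eq:third}
  \P(\Ch\ge3)\ge\frac{1-o(1)}{n^2}.
\end{equation}

Substituting \eqref{eq:second} and \eqref{eq:third} into \eqref{eq:chances},
\[
  \P(0\in\Stab\eta)\ge p+pq\Big(\frac1n+\frac{2-pq}{n^2}\Big)+\frac{pq^2}{n^2}-o(n^{-2}).
\]
Proposition~\ref{prop:fill} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}~\ref{it:pos}}

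Let $\rho<p$, and let $\eta$ be the initial configuration of the avalanche. Let $\Av_V$ be the set of sites toppled when $\eta$ is stabilized in a finite set $V\ni0$. Every particle that ends in $\Av_V$ started in $\Av_V$.

For $y\ne0$, the event $\{y\in\Av_V\}$ is decided by stabilizing $V\setminus\{y\}$, so it is independent of $\eta(y)$. The expected number of particles that start in $\Av_V$ is therefore at most $1+\rho\,\E|\Av_V|$.

On the other hand, $y\in\Av_V$ exactly when weak stabilization with respect to $y$ leaves an active particle at $y$. That particle then falls asleep with probability $p$. The expected number of particles that end in $\Av_V$ is therefore at least $p\,\E|\Av_V|$.

Hence $\E|\Av_V|\le1/(p-\rho)$. Letting $V\nearrow\Z^d$ shows that $\Av$ is almost surely finite. \qed

\section{Proof of the upper bound}\label{sec:upper}

Throughout this section, fix
\[
  \kappa>\kappa_0=pq(2+q-2pq),\qquad \delta=\frac{pq}{n}+\frac{\kappa}{n^2},\qquad \rho=p+\delta.
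\]
Constants may depend on $\lambda$ and $\kappa$. We must show that $\P(|\Av|=\infty)>0$ for all large $n$.

We reveal the background at a site only when a walker is first processed there. A \emph{state} consists of a finite set $F$ of explored sites, the background on $F$, and an ordered list of walkers at sites of one parity. Off $F$ the background is i.i.d.\ Bernoulli$(\rho)$.

\subsection{The growth rate}

Set $J=50$. Starting from a state with $Z\ge1$ walkers, regarded as generation $0$, let $Y_s$ be the expected size of generation $s$. Each walker has at most two children, and has the child labeled $0$ with probability $q$. Thus
\begin{equation}\label{eq:crude}
  q^sZ\le Y_s\le2^sZ.
\end{equation}

\begin{prop}\label{prop:drift}
Uniformly over states with $|F|+Z\le n^9$,
\[
  Y_{J+1}-Y_J=\frac{\kappa-\kappa_0}{n^2}\,Y_J+O(n^{-3})Z.
\]
\end{prop}

\begin{proof}
There are $O(Z)$ labels in generations up to $J+1$. So an event of probability $O(n^{-j})$ for each label changes the expected counts below by $O(n^{-j})Z$. Sums over labels are restricted to alive labels.

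\emph{Step 1: other families can be ignored.} Call a label $v$ \emph{isolated} if the ball of radius $4$ about $x_v$ contains no site of $F$ and no label of generation at most $|v|$ from another family. The position $x_v$ is independent of the positions in other families, and it must avoid a set of $O(n^{13})$ sites. By Lemma~\ref{lem:walk}~\ref{it:sup},
\begin{equation}\label{eq:isolated}
  \P(v\text{ is not isolated})=O(n^{-3})\qquad\text{for }40\le|v|\le J.
\end{equation}

\emph{Step 2: first-order counts.} Let $40\le s\le J$. Call a walker \emph{fresh} if its site is unexplored when its turn comes. Call it \emph{last} if no later walker of its own generation is at the same site. Let $f_s$ and $\ell_s$ be the expected numbers of fresh and of last walkers in generation $s$. Let $W_s$ be the expected number of pairs of alive siblings in generation $s$.

By \eqref{eq:isolated} and Lemma~\ref{lem:walk}~\ref{it:sup}, outside an event of probability $O(n^{-2})$, a label of generation $s$ is off $F$ and shares its site with at most one label of generation at most $s$, which is its grandparent or its sibling. Each of these two coincidences has probability $1/n$, independently of which labels of generation $s$ are alive. Therefore
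\begin{equation}\label{eq:fresh}
  f_s=Y_s-\frac{Y_s+W_s}{n}+O(n^{-2})Z,\qquad \ell_s=Y_s-\frac{W_s}{n}+O(n^{-2})Z.
\end{equation}
A fresh walker has $\alpha_v=1$ with probability $\rho$. Hence
\begin{equation}\label{eq:alpha}
  \E\sum_{|v|=s}\alpha_v=pY_s+O(n^{-1})Z.
\end{equation}
Since $\beta_v$ is independent of $\alpha_v$, it follows that
\begin{equation}\label{eq:first}
  Y_{s+1}=Y_s+O(n^{-1})Z,\qquad W_{s+1}=pqY_s+O(n^{-1})Z.
\end{equation}

\emph{Step 3: decomposition by the previous visitor.} Let $s\in\{J-2,J-1,J\}$. Each walker has $\alpha_v+1-\beta_v$ children, so
\[
  Y_{s+1}-Y_s=\E\sum_{|v|=s}(\alpha_v-p).
\]
Fresh walkers contribute $\delta f_s$. Walkers at sites of $F$, or at sites visited in a generation up to $s-6$, contribute $O(n^{-3})Z$, by \eqref{eq:isolated} and Lemma~\ref{lem:walk}~\ref{it:sup}. For any other walker $v$, parity shows that the most recent previous visitor $w$ of its site has generation $s$, $s-2$ or $s-4$. Moreover, $\alpha_v=\beta_w$. Summing over $w$ instead of $v$,
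\begin{equation}\label{eq:decomp}
  Y_{s+1}-Y_s=\delta f_s+\Sigma_0+\Sigma_2+\Sigma_4+O(n^{-3})Z,
\end{equation}
where
\[
  \Sigma_j=\E\sum_{|w|=s-j}(\beta_w-p)\,\one\{\text{the next visitor of }x_w\text{ has generation }s\}.
\]
The positions of the walkers of generation $s$ do not depend on the coins of that generation, so $\Sigma_0=0$.

\emph{Step 4: the terms $\Sigma_2$ and $\Sigma_4$.} Let $j\in\{2,4\}$. Only last walkers $w$ contribute to $\Sigma_j$. For such a $w$, condition on all steps, coins and revealed background values up to and including generation $|w|$, except for $\beta_w$. This coin decides whether the child $w0$ exists. It also sets the background at $x_w$, but that has no bearing on when $x_w$ is next visited. So the conditional contribution of $w$ to $\Sigma_j$ is $-pq\,\Pi_j(w)$, where $\Pi_j(w)$ is the change in $\P(R_j)$ at $x_w$ caused by inserting $w0$.

Suppose that $w$ is isolated. Then Lemma~\ref{lem:return} applies with $L=2^{J+2}$. Here $\tau_y$ is the current background if $y$ is explored, and $\tau_y=\rho$ otherwise. Only $O(1)$ sites within distance $4$ of $x_w$ are explored. Let $D_w$ be the sum of $\tau_y-p$ over the explored neighbors $y$ of $x_w$. Let $k_w$ be the number of walkers of the next generation, other than $w0$, that start at $x_w$. Both are $O(1)$, and
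\[
  \bar\tau=p+\frac{pq+D_w}{n}+O(n^{-2}),\qquad \theta=2-pq+O(n^{-1}).
\]
Lemma~\ref{lem:return} now gives
\begin{equation}\label{eq:pi}
  \Pi_2(w)=\frac1n+\frac{D_w-k_w}{n^2}+O(n^{-3}),\qquad \Pi_4(w)=\frac{2-pq}{n^2}+O(n^{-3}).
\end{equation}

By Lemma~\ref{lem:walk}~\ref{it:sup} and~\ref{it:adj}, outside an event of probability $O(1/n)$, the only labels of generation at most $|w|$ within distance $1$ of $x_w$ are $w$ and $w^-$. In that case $w$ is last, $k_w=\alpha_w$, and $D_w=\beta_{w^-}-p$. The mean of $\alpha_w$ is given by \eqref{eq:alpha}. For the other term, counting children through their parents gives the exact identity
\[
  \E\sum_{|w|=s-2}(\beta_{w^-}-p)=\E\sum_{|u|=s-3}(\alpha_u+1-\beta_u)(\beta_u-p)=-pqY_{s-3}.
\]
This is the depleted neighbor of Section~\ref{sec:overview}. Combining it with \eqref{eq:isolated}--\eqref{eq:first} and \eqref{eq:pi}, we find
\begin{align*}
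  \Sigma_2&=-pq\Big(\frac{\ell_{s-2}}{n}-\frac{pq+p}{n^2}\,Y_s\Big)+O(n^{-3})Z\\
  &=-\frac{pq}{n}\,Y_{s-2}+\frac{pq(2pq+p)}{n^2}\,Y_s+O(n^{-3})Z,\\
  \Sigma_4&=-\frac{pq(2-pq)}{n^2}\,Y_s+O(n^{-3})Z.
\end{align*}

\emph{Step 5: conclusion.} By \eqref{eq:fresh} and \eqref{eq:first},
\[
  \delta f_s=\frac{pq}{n}\,Y_s+\frac{\kappa-pq(1+pq)}{n^2}\,Y_s+O(n^{-3})Z.
\]
Since $(1+pq)-(2pq+p)+(2-pq)=2+q-2pq$, equation \eqref{eq:decomp} becomes
\begin{equation}\label{eq:recursion}
  Y_{s+1}-Y_s=\frac{pq}{n}(Y_s-Y_{s-2})+\frac{\kappa-\kappa_0}{n^2}\,Y_s+O(n^{-3})Z.
\end{equation}
By \eqref{eq:first}, the right side is $O(n^{-2})Z$. Applying this for $s=J-2$ and $s=J-1$ shows that $Y_J-Y_{J-2}=O(n^{-2})Z$. The proposition is now \eqref{eq:recursion} with $s=J$.
\end{proof}

We also need to know that no single random choice matters much.

\begin{lemma}\label{lem:lipschitz}
Starting from any state, changing one coin, one step, or the initial background at one site changes the size of generation $J+1$ by at most an absolute constant.
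\end{lemma}

\begin{proof}
Compare the two runs. Call a label \emph{changed} if its coin or position differs between them, or if it is alive in only one of them. At most $2^{J+2}$ labels in generations up to $J+1$ have a different coin or position.

Suppose that $v$ is alive and unchanged, but that $\alpha_v$ differs. Then either $v$ is the first visitor of the altered site, or in one of the runs its most recent previous visitor is changed. In each run, a label is the most recent previous visitor of at most one walker.

A label that is alive in only one run has a parent that is changed or has a different $\alpha$. So if $a_s$ counts the changed labels in generations up to $s$, then $a_0\le1$ and $a_{s+1}\le5a_s+1+2^{J+2}$.
\end{proof}

\subsection{Bursts}

Set $N=n^8$. A \emph{burst} from a walker at $x$ has two stages.
\begin{enumerate}
\item Repeat $100$ times: process the current walker $v$, discard $v1$ if it is present, and continue with $v0$. If $v0$ is absent, the burst ends with no output.
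\item Take the remaining walker as generation $0$, and let $Z_t$ be the size of generation $t$. Run generations until
\[
  T=\min\{t : Z_t=0\ \text{ or }\ Z_0+\dots+Z_{t-1}\ge N\}.
\]
The \emph{output} is generation $T$, left unprocessed.
\end{enumerate}
Note that $T\le N$, and that at most $100+3N$ walkers are processed. The purpose of the first stage is to get away from earlier activity.

\begin{prop}\label{prop:burst}
Fix signs $\epsilon_1,\epsilon_2\in\{-1,1\}$. Suppose that at most $n^{30}$ sites within distance $2N$ of $x$ are explored. Then, with probability at least $cn^{-2}$, the output of a burst from $x$ contains $n^5$ walkers at sites $y$ with
\[
  \epsilon_1(y_1-x_1)\ge0\quad\text{and}\quad\epsilon_2(y_2-x_2)\ge0.
\]
\end{prop}

\begin{proof}
First suppose that no sites are explored. The first stage is completed with probability $q^{100}$. Condition on its outcome. Let $\mathcal H_t$ be the history of the second stage up to the moment when generation $t$ has been placed but not processed, and put
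\[
  \Phi_t=\E[Z_{t+J}\mid\mathcal H_t].
\]
By \eqref{eq:crude}, $q^JZ_t\le\Phi_t\le2^JZ_t$. For $t<T$ the state satisfies the hypothesis of Proposition~\ref{prop:drift}. Since $\kappa>\kappa_0$, there is $\gamma=cn^{-2}$ such that
\[
  \E[\Phi_{t+1}\mid\mathcal H_t]\ge\Phi_t+2\gamma Z_t\qquad\text{on }\{t<T\}.
\]

Given $\mathcal H_t$, the variable $\Phi_{t+1}$ is a function of at most $4Z_t$ independent variables. These are the coins of generation $t$, the background at its unexplored sites, and the steps of its possible children. By Lemma~\ref{lem:lipschitz}, each of them can change $\Phi_{t+1}$ by at most a constant. The bounded differences inequality \cite{McD89}, in its exponential moment form, gives for $\mu>0$
\[
  \E\big[e^{-\mu(\Phi_{t+1}-\Phi_t)}\mid\mathcal H_t\big]\le e^{-2\mu\gamma Z_t+C\mu^2Z_t}\qquad\text{on }\{t<T\}.
\]
Take $\mu=\gamma/C$. Then
\[
  M_t=\exp\Big(-\mu\Big[\Phi_t-\gamma\sum_{s<t}Z_s\Big]\Big),
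\]
stopped at $T$, is a supermartingale. Hence $\P(M_T\ge1)\le M_0\le e^{-\mu q^J}$.

So with probability at least $cn^{-2}$ we have $\Phi_T>\gamma\sum_{s<T}Z_s$. In that case $Z_T>0$, so $\sum_{s<T}Z_s\ge N$, and
\[
  Z_T\ge2^{-J}\gamma N\ge4n^5.
\]
One of the four choices of signs then accounts for at least $n^5$ output walkers. The law of the burst is invariant under coordinate reflections about $x$, so each choice does so with probability at least $cn^{-2}$.

Now let $F$ be the set of explored sites within distance $2N$ of $x$, with $|F|\le n^{30}$. Couple the burst with an \emph{ideal} burst in an unexplored background, using the same coins, the same steps, and the same background off $F$. The first stage does not depend on the background, and it leaves the sites it processes empty. So the two bursts agree unless the ideal one processes a walker in $F$ during its second stage.

Such a walker is one of the $2^{100}$ labels lying $100$ generations below some processed walker $u$. The steps below $u$ are independent of $x_u$ and of the event that $u$ is processed. By Lemma~\ref{lem:walk}~\ref{it:sup}, the bursts disagree with probability at most
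\[
  (100+3N)\,2^{100}\,|F|\,\sup_y\P(S_{100}=y)=O(n^{8+30-50})=o(n^{-2}). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~\ref{it:ra}}

Let $\Lambda=1001^{r-1}$ be the length of the longest step, and put $\phi(x)=(x_1,x_2)/\Lambda$. A step changes $\phi$ by at most $1$ in the supremum norm. For $a\in\Z^2$, a \emph{packet at $a$} is a set of $n^5$ unprocessed walkers at sites $x$ with $\|\phi(x)-a\|_\infty\le2N$.

\subsubsection{The first packet}

Treat the active particle as a walker at the origin, where the background is empty. With positive probability, the sites $e_1,2e_1,\dots,n^5e_1$ are all occupied, and following the children labeled $0$ takes us through these sites in order. The children labeled $1$ born along the way form a packet at $(0,0)$. We condition on this event.

\subsubsection{Moving a packet}

Let $a'$ be one of the four nearest neighbors of $a$ in $\Z^2$, and take a walker at $x$ from a packet at $a$. Choose signs $\epsilon_1,\epsilon_2$ so that
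\begin{equation}\label{eq:signs}
  0\le\epsilon_i\big(a'_i-\phi_i(x)\big)\le2N+1,\qquad i=1,2.
\end{equation}
An \emph{attempt} towards $a'$ goes as follows. Process the walker and then its child labeled $0$. Require that the children labeled $0$ exist both times and that they step by $\epsilon_1\Lambda e_1$ and then by $\epsilon_2\Lambda e_2$. This has probability $(q/n)^2$. Then run a burst from the resulting walker, and require the event in Proposition~\ref{prop:burst}. All other walkers produced are discarded.

If the attempt succeeds, we have $n^5$ walkers at sites $y$ with
\[
  1\le\epsilon_i\big(\phi_i(y)-\phi_i(x)\big)\le2N,\qquad i=1,2.
\]
By \eqref{eq:signs}, they form a packet at $a'$.

\subsubsection{Comparison with percolation}

We examine the vertices of $\Z^2$ in the order in which they first receive a packet, each at most once. To examine $a$, use its packet to make $\lfloor n^5/4\rfloor$ attempts, one after another, towards each of its four nearest neighbors. Declare $a$ \emph{open} if in each direction at least one attempt succeeds.

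We check that Proposition~\ref{prop:burst} always applies. Examining a vertex $b$ explores $O(n^5N)$ sites, all with $\|\phi(y)-b\|_\infty\le4N$. A site within distance $2N$ of the start of a burst made while examining $a$ has $\|\phi(y)-a\|_\infty\le4N+2$. So only $O(N^2)$ vertices $b$ can have explored such sites. Including the construction of the first packet, the number of relevant explored sites is
\[
  O(n^5N^3)=O(n^{29})\le n^{30}.
\]

Each attempt therefore succeeds with probability at least $cn^{-4}$, whatever happened before. Given the past, an examined vertex is open with probability at least $1-4e^{-cn}$. For large $n$ this exceeds the critical probability of site percolation on $\Z^2$. By the standard coupling \cite[Lemma~1]{GM90}, with positive probability infinitely many vertices are examined.

On that event, walkers are processed at infinitely many sites. By Lemma~\ref{lem:legal}, all of these sites belong to the avalanche. Thus $\ra\le p+pq/n+\kappa/n^2$ for all large $n$. Since $\kappa>\kappa_0$ was arbitrary, the proof is complete. \qed

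\end{document}
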